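# Simultaneously continuous retractions without bases, and the Bishop–Phelps–Bollobás theorem for C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study retractions of a dual space $X^*$ onto its unit ball that are weak\* continuous and uniformly norm continuous. We give a necessary and sufficient criterion for their existence when $X$ is separable. We deduce that they exist for every separable asymptotically uniformly smooth space, and we settle the question of Kim and Lee on $c_0$- and $\ell_p$-sums. We also construct them for spaces of vector measures, with the optimal Hölder exponent for complex measures. Finally, we prove the Bishop–Phelps–Bollobás property for operators from any C\*-algebra into any uniform algebra or complex $C_0(L)$.

## 1. Introduction

A *simultaneous retraction* on $X^*$ is a retraction $r:X^*\to B_{X^*}$ that is weak\* continuous and uniformly norm continuous. It is called a uniformly simultaneously continuous retraction in [KL]. We write $\omega_r$ for its modulus of norm continuity.

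A pair $(X,Y)$ has the *Bishop–Phelps–Bollobás property* (BPBp) with function $\eta$ if the following holds for $0<\varepsilon<1$ [AAGM]. Whenever $T:X\to Y$ and $x\in X$ have norm one and $\|Tx\|>1-\eta(\varepsilon)$, there are $\tilde T$ and $\tilde x$ with
$$\|\tilde T\|=\|\tilde x\|=\|\tilde T\tilde x\|=1,\qquad \|\tilde T-T\|<\varepsilon,\qquad \|\tilde x-x\|<\varepsilon .$$

### Previously known results

Benyamini [B] constructed simultaneous retractions when $X^*$ is separable and uniformly convex, when $X$ is $c_0$ or $\ell_p$ ($1\le p<\infty$), and when $X$ is the *real* space $C(K)$ with $K$ compact metrizable. Kim and Lee [KL] constructed them in two further cases:

* $X$ has a 1-unconditional basis and $X^*$ is uniformly monotone [KL, Theorem 2.1];
* $X$ is a $c_0$-sum of a sequence of separable spaces whose duals have a common modulus of uniform convexity [KL, Theorem 2.7].

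They observed that the property passes to $\ell_1$-sums when the retractions have a common modulus, and left the same question open for $c_0$-sums and for $\ell_p$-sums, $1<p<\infty$. I know of no later extension of these existence theorems.

Kim and Lee also showed that a simultaneous retraction on $X^*$ gives the BPBp for $(X,C_0(L))$, for every locally compact Hausdorff $L$ [KL, Theorem 3.4]. The BPBp is further known in these cases:

* Asplund domain, with range $C_0(L)$ [ACK] or a uniform algebra [CGK];
* real $(C(K),C(L))$ [A+];
* complex $(C(K),C(L))$, by Dantas and del Río [DR], building on the 2026 solution of the complex Johnson–Wolfe problem by García, Maestre and Rodríguez-Vidanes [GMR];
* arbitrary domain, with range $C(L)$ for extremally disconnected compact $L$ [ADLM].

### New results

Let $X$ be separable. Its dual is *weak\* uniformly Kadec–Klee* (UKK\*) if for every $\varepsilon>0$ there is $\delta>0$ such that
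$$y_k\in B_{X^*},\quad y_k\xrightarrow{w^*}y,\quad \|y\|>1-\delta\quad\Longrightarrow\quad \limsup_k\|y_k-y\|\le\varepsilon .$$
This is the standard dual form of asymptotic uniform smoothness of $X$ (see [BL]), and it is the only form we use. The dual is *weak\* Kadec–Klee* if $y_k\to y$ weak\* and $\|y_k\|\to\|y\|$ imply $\|y_k-y\|\to0$.

Theorems A–C hold over both scalar fields.

**Theorem A.** *Let $X$ be separable. If $X^*$ is UKK\*, then $X^*$ has a simultaneous retraction. Conversely, if $X^*$ is weak\* Kadec–Klee and has a simultaneous retraction, then it is UKK\*.*

No basis, lattice structure or approximation property is assumed. For example, the theorem applies to all subspaces and quotients of $c_0$ and of $K(\ell_2)$.

**Theorem B.** *Let $Z$ have a normalized 1-unconditional basis and a uniformly monotone dual; for example, $Z=c_0$ or $Z=\ell_p$ with $1<p<\infty$. Let $X_1,X_2,\dots$ be separable spaces whose duals have simultaneous retractions $r_j$ with $\lim_{t\to0}\sup_j\omega_{r_j}(t)=0$. Then the dual of $(\sum_j X_j)_Z$ has a simultaneous retraction. Without separability this fails for $c_0$- and $\ell_p$-sums, even with two summands.*

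This answers the question of Kim and Lee. Their Theorem 2.1, apart from its explicit modulus, is the case of one-dimensional summands.

**Theorem C.** *Let $\Omega$ be a second countable locally compact Hausdorff space, and let $Y$ be separable with $Y^*$ uniformly convex. Then $C_0(\Omega,Y)^*$ has a simultaneous retraction $r$, with a modulus depending only on a lower bound for the modulus of convexity of $Y^*$. If $Y$ is a Hilbert space, in particular if $Y=\mathbb C$, one can have*
$$\|r(z)-r(w)\|\le 10\,\|z-w\|^{1/2}.$$
*The exponent is optimal: if $K$ is infinite, compact and metrizable, every simultaneous retraction on the complex space $C(K)^*$ satisfies $\omega_r(t)\ge\sqrt t$ for $0<t\le1$.*

Theorems B and C, with $\Omega$ a point, contain [KL, Theorem 2.7]. By [KL, Theorem 3.4], the pair $(X,C_0(L))$ has the BPBp for every space $X$ for which these theorems give a retraction.

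The last theorem is proved directly and needs no separability.

**Theorem D.** *Let $X$ be a C\*-algebra or, more generally, a closed complex subspace of $B(H)$ with $XX^*X\subset X$ (a ternary ring of operators). Let $Y$ be any closed subalgebra of a complex space $C_0(L)$, for example $C_0(L)$ itself or a uniform algebra. Then $(X,Y)$ has the BPBp with $\eta(\varepsilon)=(\varepsilon/20)^3$.*

This extends [GMR] and [DR] to noncommutative domains and to non-self-adjoint ranges.

In Sections 2–5 we use real scalars, except in the sharpness example. Nothing is lost, because $z\mapsto\operatorname{Re}z$ is an isometric weak\* homeomorphism of a complex dual onto the corresponding real dual.

## 2. A criterion

**Definition.** A *ladder* on $X^*$ is a sequence $(p_n,S_n)_{n\ge0}$ with $p_0=0$ and $S_0=0$. The $p_n$ are weak\* continuous seminorms increasing pointwise to the norm. The $S_n:X^*\to X^*$ are weak\* continuous maps, not necessarily linear. We require:

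* **(L1)** $\|S_nz\|\le p_n(z)$.
* **(L2)** For each $x$ in some set $D\subset X$ with dense span, there are $\eta_n\to0$ such that $|(S_nz-z)(x)|\le\eta_np_n(z)$ for all large $n$ and all $z$.

In addition, for each $\varepsilon\in(0,1]$ there must be $C=C(\varepsilon)\ge1$ and an integer $N=N(\varepsilon)$ such that, for all $z,w$:

* **(L3)** $\|S_nz-S_nw\|\le\varepsilon\,(p_n(z)+p_n(w))+C\|z-w\|$ for all $n$.
* **(L4)** $\|S_mz-S_nz\|\le\varepsilon\, p_m(z)+C\,(p_m(z)-p_n(z))$ for $m\ge n\ge N$.

The ladder is *uniform* if one can always take $N=0$. Note that (L4) for $n=0$ follows from (L1).

The idea of stopping when the partial norms reach a threshold is Benyamini's [B], and it is also used in [KL].

**Proposition 2.1.** *If $X^*$ has a ladder, it has a simultaneous retraction $r$. If the ladder is uniform, then*
$$\omega_r(d)\le 6\varepsilon+(2C(\varepsilon)+1)\,d\qquad(d>0,\ 0<\varepsilon\le 1).\tag{1}$$

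*Proof.* For real $t\ge0$, interpolate linearly:
$$p_t=\int_0^1p_{\lfloor t+u\rfloor}\,du,\qquad S_t=\int_0^1S_{\lfloor t+u\rfloor}\,du .$$
Integration shows that (L1), (L3) and (L4) hold for real indices. Put $p_\infty=\|\cdot\|$ and $S_\infty=\mathrm{id}$. By (L1) and (L2), $S_tz\to z$ weak\* as $t\to\infty$. Hence (L4) also holds with upper index $\infty$.

Let $b(t)=1+e^{-t}$ and $b(\infty)=1$. The function $t\mapsto p_t(z)-b(t)$ increases continuously and strictly from $-2$ towards $\|z\|-1$. If $\|z\|>1$, let $\tau(z)$ be its zero. Otherwise let $\tau(z)=\infty$. Define
$$r(z)=S_{\tau(z)}z\,/\,b(\tau(z)).$$
By (L1), $r$ maps into $B_{X^*}$, and it fixes $B_{X^*}$ pointwise.

*Weak\* continuity.* For finite $t$ we have $\{\tau<t\}=\{p_t>b(t)\}$ and $\{\tau>t\}=\{p_t<b(t)\}$. So $\tau:X^*\to[0,\infty]$ is weak\* continuous. Since $(t,z)\mapsto S_tz$ is jointly continuous for finite $t$, the map $r$ is continuous at each point outside the ball.

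If a net $z_\alpha$ converges weak\* to $z\in B_{X^*}$, then $\tau(z_\alpha)\to\infty$, while $p_{\tau(z_\alpha)}(z_\alpha)\le2$. By (L2), $(S_{\tau(z_\alpha)}z_\alpha-z_\alpha)(x)\to0$ for $x\in D$. Thus $r(z_\alpha)(x)\to z(x)$ for $x\in D$. This suffices because $r$ is bounded.

*Uniform continuity.* Fix $\varepsilon$. Let $d=\|z-w\|$ and $s=\tau(z)\le t=\tau(w)$. If $s=\infty$, then $\|r(z)-r(w)\|=d$. Otherwise
$$b(s)-d\le p_s(w)\le p_t(w)\le b(t)\le b(s)\le2 .$$
In particular, $p_t(w)-p_s(w)\le d$ and $b(s)-b(t)\le d$. By (L1) and (L3),
$$\begin{aligned}\|r(z)-r(w)\|&\le\|S_sz-S_sw\|+\|S_sw-S_tw\|+\big(1-b(t)/b(s)\big)\\&\le4\varepsilon+(C+1)d+\|S_sw-S_tw\| .\end{aligned}$$
If $s\ge N$, the last term is at most $2\varepsilon+Cd$ by (L4). This proves (1) for uniform ladders.

Suppose that $s<N$ and $e^Nd\le1/2$. From $e^{-s}-e^{-t}\le d$ we get $t-s\le2e^Nd\le1$. The set
$$U=\{u\in[0,1]:\lfloor s+u\rfloor\ne\lfloor t+u\rfloor\}$$
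has measure $t-s$, and $\lfloor s+u\rfloor\le t$ on $U$. By (L1),
$$\|S_sw-S_tw\|\le 2\int_Up_{\lfloor s+u\rfloor}(w)\,du+p_t(w)-p_s(w)\le4(t-s)+d .$$
Therefore $\limsup_{d\to0}\omega_r(d)\le6\varepsilon$ for every $\varepsilon$. ∎

**Proposition 2.2.** *Let $X$ be separable, and let $r$ be a simultaneous retraction on $X^*$ with $\omega_r\le\omega$, where $\omega(t)\to0$ as $t\to0$. Then $X^*$ has a uniform ladder whose constants $C(\varepsilon)$ depend only on $\omega$ and $\varepsilon$.*

*Proof.* For $\rho>0$ put
$$r_\rho(z)=\rho\, r(z/\rho),\qquad A_\rho z=\int_1^2r_{\lambda\rho}(z)\,d\lambda=\frac1\rho\int_\rho^{2\rho}r_s(z)\,ds,\qquad R_\rho z=r_\rho(A_\rho z),$$
and let $R_0=0$. Then $\|R_\rho z\|\le\rho$, and $R_\rho z=z$ when $\|z\|\le\rho$. Also $R_{\lambda\rho}(\lambda z)=\lambda R_\rho z$ for $\lambda>0$.

The map $(\rho,z)\mapsto R_\rho z$ is jointly weak\* continuous. For $\rho>0$ this holds because the first integral has a jointly continuous integrand and a compact domain. At $\rho=0$ it follows from the norm bound.

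For $\rho\in[1/2,1]$ we have $\|A_\rho z\|\le2$ and $\|A_\rho z-A_\rho w\|\le2\omega(2\|z-w\|)$. Since $\|r_s(z)\|\le s$, the second integral shows that $\rho\mapsto A_\rho z$ is Lipschitz on $[1/2,1]$ with an absolute constant. Hence $R$ is uniformly norm continuous on $[1/2,1]\times X^*$, with a modulus depending only on $\omega$.

Given $\varepsilon$, choose $\delta\in(0,1/2]$ such that $\|R_1z-R_\sigma w\|\le\varepsilon$ whenever $\sigma\le 1$ and $1-\sigma+\|z-w\|\le\delta$. The norm bound and homogeneity then give
$$\|R_\rho z-R_\sigma w\|\le\varepsilon\max(\rho,\sigma)+\tfrac2\delta\big(|\rho-\sigma|+\|z-w\|\big)\qquad(\rho,\sigma\ge0).\tag{2}$$

Let $(x_k)$ be dense in $X$. The set
$$O_n=\{z:|(R_1z-z)(x_k)|<1/n\ \text{ for all }k\le n\}$$
is weak\* open and contains the weak\* compact set $B_{X^*}$. So it contains $B_{X^*}+E_n^\perp$ for some finite-dimensional $E_n\subset X$. We may assume that the $E_n$ increase and that $x_1,\dots,x_n\in E_n$. Define
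$$p_n(z)=\|z|_{E_n}\|,\qquad S_nz=R_{p_n(z)}z .$$
Condition (L1) is clear. Inequality (2) gives (L3) and (L4), with $C=4/\delta$ and $N=0$.

By Hahn–Banach, $\{p_n\le1\}=B_{X^*}+E_n^\perp\subset O_n$. By homogeneity, $|(S_nz-z)(x_k)|\le p_n(z)/n$ for $k\le n$ when $p_n(z)>0$. Both sides vanish when $p_n(z)=0$. This is (L2). ∎

Thus, for separable $X$, simultaneous retractions exist exactly when ladders do.

## 3. Proof of Theorem A

Assume that $X^*$ is UKK\*. For $\varepsilon>0$ let $\kappa_\varepsilon=2/\delta$, with $\delta$ as in the definition. If $y_j\to y$ weak\* and $\|y_j\|\to a$, then
$$\limsup_j\|y_j-y\|\le\varepsilon a+\kappa_\varepsilon(a-\|y\|).\tag{3}$$
Indeed, if $\|y\|>(1-\delta)a$, apply the definition to $y_j/a'$ and let $a'\downarrow a$. Otherwise use the trivial bound $2a$.

**Step 1: choice of subspaces.** We choose finite-dimensional subspaces $E_1\subset E_2\subset\cdots$ with dense union such that the seminorms $q_k(z)=\|z|_{E_k}\|$ satisfy
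$$\|y-y'\|\le q_k(y-y')+2\varepsilon(\|y\|+\|y'\|)+\kappa_\varepsilon\big(\|y\|-q_{k-1}(y)+\|y'\|-q_{k-1}(y')\big)\tag{4}$$
for all $y,y'\in X^*$, all $k\ge2$ and all $\varepsilon\in\{1,\frac12,\dots,\frac1k\}$.

Suppose $E_{k-1}$ has been chosen, and fix $\varepsilon$. Take increasing finite-dimensional subspaces $F_j\supset E_{k-1}$ with dense union. Suppose that (4) fails for every choice $E_k=F_j$, and take counterexamples $y_j,y_j'$ with $\|y_j\|+\|y_j'\|=1$. Along a subsequence they converge weak\* to $y,y'$, and their norms converge to $a,a'$.

By (3), the upper limit of the left side of (4) is at most
$$\|y-y'\|+\varepsilon+\kappa_\varepsilon(a-\|y\|+a'-\|y'\|).$$
Since $\liminf_j\|(y_j-y_j')|_{F_j}\|\ge\|y-y'\|$, the lower limit of the right side exceeds this number by at least $\varepsilon$. This is a contradiction.

Enlarging $E_k$ preserves (4) at index $k$. We can therefore treat the finitely many values of $\varepsilon$ together and arrange that the union is dense.

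**Step 2: continuous extensions.** We use the Bartle–Graves theorem in the following form [M, Proposition 7.2]: for each $\lambda>1$, a quotient map of Banach spaces has a continuous homogeneous right inverse $H$ with $\|Hf\|\le\lambda\|f\|$.

Apply it to the restriction map $X^*\to E_k^*$ with $\lambda^{-1}=1-2^{-k}$, and put $T_kz=\lambda^{-1}H(z|_{E_k})$. Then
$$\|T_kz\|\le q_k(z),\qquad T_kz=(1-2^{-k})z\ \text{ on }E_k .$$

Let $l\ge k$ and $\sigma=q_k(z)+q_l(w)$. For $y=T_kz$ and $y'=T_lw$ we have $\|y\|+\|y'\|\le\sigma$, and
$$q_k(y-y')\le\|z-w\|+2^{-k}\sigma,\qquad q_{k-1}(y)+q_{k-1}(y')\ge q_{k-1}(z)+q_{k-1}(w)-2^{-k}\sigma .$$
Insert these in (4) and rename $\varepsilon$. For every $\varepsilon>0$ we obtain $\kappa$ and $k_0$ such that, for $l\ge k\ge k_0$,
$$\|T_kz-T_lw\|\le\|z-w\|+\varepsilon\big(q_k(z)+q_l(w)\big)+\kappa\big[(q_k-q_{k-1})(z)+(q_l-q_{k-1})(w)\big].\tag{5}$$

**Step 3: averaging.** Split $\{2,3,\dots\}$ into consecutive intervals $I_1,I_2,\dots$ with $|I_n|=n^2$, and let $k_n=\max I_n$. For $n\ge1$ define
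$$S_n=\frac1{n^2}\sum_{k\in I_n}T_k,\qquad \bar q_n=\frac1{n^2}\sum_{k\in I_n}q_k,\qquad p_n=\Big(1-\frac1n\Big)\bar q_n+\frac1n\,q_{k_n}.$$
Then $\bar q_n\le p_n\le q_{k_n}\le\bar q_{n+1}$. So the $p_n$ increase to the norm, and (L1) holds. For $x\in E_j$ and $n\ge j$ we have $|(S_nz-z)(x)|\le2^{-n}\|x\|\,p_n(z)$, which gives (L2).

By telescoping and the definition of $p_n$,
$$\frac1{n^2}\sum_{k\in I_n}(q_k-q_{k-1})\le\frac{q_{k_n}}{n^2}\le\frac{p_n}n,\qquad p_n-\bar q_n\le\frac{q_{k_n}}n\le\frac{p_m}n\quad(m>n).$$
Let $n\ge k_0$. Averaging (5) over $k=l\in I_n$ gives
$$\|S_nz-S_nw\|\le\|z-w\|+(\varepsilon+\kappa/n)\big(p_n(z)+p_n(w)\big).$$
For $m>n$, averaging (5) with $w=z$ over $(k,l)\in I_n\times I_m$ gives
$$\|S_mz-S_nz\|\le(2\varepsilon+3\kappa/n)\,p_m(z)+\kappa\big(p_m(z)-p_n(z)\big).$$
As $\varepsilon$ is arbitrary, this proves (L4). It also proves (L3), for each prescribed $\varepsilon$, for all but finitely many $n$.

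For each remaining $n$, the map $S_n$ is a continuous homogeneous function of $z|_{E_{k_n}}$, and $p_n$ is a norm on the finite-dimensional space $E_{k_n}^*$. This function is bounded and uniformly continuous on $\{p_n\le1\}$. Normalizing $p_n(z)+p_n(w)=1$, we obtain (L3) after enlarging $C$. Proposition 2.1 now gives the retraction.

**The converse.** Let $r$ be a simultaneous retraction on a weak\* Kadec–Klee dual. Let $y_k\in B_{X^*}$ converge weak\* to $y$, with $\|y\|>1-\delta>0$, and put $v=y/\|y\|$.

The points $w_k=r(y_k+v-y)$ lie in the ball and converge weak\* to $v$. Hence $\|w_k\|\to1$, and so $w_k\to v$ in norm. Since $\|w_k-y_k\|\le\omega_r(\delta)$, we get $\limsup_k\|y_k-y\|\le\omega_r(\delta)+\delta$. ∎

## 4. Proof of Theorem B

Let $(e_j^*)$ be the biorthogonal functionals of the basis of $Z$. Uniform monotonicity of $Z^*$ means that
$$M(\varepsilon)=\inf\{\|\,|v|+|w|\,\|-1:\|v\|=1,\ \|w\|\ge\varepsilon\}>0\qquad(\varepsilon>0).$$
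With $\kappa_\varepsilon=1+1/M(\varepsilon)$, it follows that
$$\|v-v'\|\le\varepsilon\|v\|+\kappa_\varepsilon(\|v\|-\|v'\|)\qquad(0\le v'\le v).\tag{6}$$
Indeed, if $\|v\|=1$ and $\|v-v'\|>\varepsilon$, then $\|v'\|\le1/(1+M(\varepsilon))$, while $\|v-v'\|\le1$.

The dual of $X=(\sum X_j)_Z$ consists of the sequences $z=(z_j)$, $z_j\in X_j^*$, with
$$\|z\|=\sup_n\Big\|\sum_{j\le n}\|z_j\|e_j^*\Big\|<\infty .$$
By Proposition 2.2, the spaces $X_j^*$ have uniform ladders $(p_n^j,S_n^j)_n$ with common constants $C(\varepsilon)$. Put
$$v_n(z)=\sum_{j\le n}p_n^j(z_j)e_j^*,\qquad p_n(z)=\|v_n(z)\|,\qquad S_nz=(S_n^1z_1,\dots,S_n^nz_n,0,0,\dots).$$
These maps are weak\* continuous, and the $p_n$ are seminorms increasing to the norm.

Conditions (L1) and (L3) follow from the coordinatewise inequalities, since the norm of $Z^*$ is a lattice norm. Condition (L2) holds for the union of the sets $D$ of the summands, since $p_n^j(z_j)\le p_n(z)$ for $n\ge j$.

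For $m\ge n$, use (L4) in the coordinates $j\le n$ and (L1) in the coordinates $n<j\le m$. Together with (6), this gives
$$\|S_mz-S_nz\|\le\varepsilon p_m(z)+C\|v_m(z)-v_n(z)\|\le2\varepsilon p_m(z)+C\kappa_{\varepsilon/C}\big(p_m(z)-p_n(z)\big).$$
So (L4) holds, and Proposition 2.1 applies.

**Failure without separability.** Let $\Gamma$ be uncountable. Coordinatewise truncation is a 1-Lipschitz simultaneous retraction on $\ell_1^*$ and on $\ell_1(\Gamma)^*$. For $1<p\le\infty$, the dual of $\ell_1\oplus_p\ell_1(\Gamma)$ is $\ell_\infty\oplus_q\ell_\infty(\Gamma)$ with $q<\infty$. Suppose that $r=(r',r'')$ is a weak\* continuous retraction of this dual onto its ball.

For fixed $n$, we have $(e_n,e_\gamma)\to(e_n,0)$ weak\* along the cofinite filter on $\Gamma$. So the $n$-th coordinate of $r'(e_n,e_\gamma)$ equals $1$ for all but countably many $\gamma$. Choose one $\gamma$ for which this holds for every $n$. Since $q<\infty$, we must have $r''(e_n,e_\gamma)=0$ for every $n$. But $(e_n,e_\gamma)\to(0,e_\gamma)$ weak\* as $n\to\infty$, so $r''(e_n,e_\gamma)\to e_\gamma$. This is a contradiction. ∎

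The same argument applies to $\ell_1\oplus_1\ell_1(\Gamma)=c_0(\mathbb N\sqcup\Gamma)^*$. Thus second countability cannot be weakened to metrizability in Theorem C. The same restriction is needed in the real scalar statement [KL, Corollary 2.10].

## 5. Proof of Theorem C

### Reduction to the Cantor set

Suppose $J:X\to X'$ and $P:X'\to X$ are linear contractions with $PJ=\mathrm{id}$. A simultaneous retraction $r$ on $(X')^*$ then gives one on $X^*$, namely $J^*rP^*$, with no larger modulus.

Let $K$ be the metrizable compact space obtained by adding a point at infinity to $\Omega\times\{\pm1\}$. The maps
$$Jf(s,\pm1)=\pm f(s),\qquad Jf(\infty)=0,\qquad Pg(s)=\tfrac12\big(g(s,1)-g(s,-1)\big)$$
reduce the problem for $C_0(\Omega,Y)$ to that for $C(K,Y)$.

Let $\Delta=\{0,1\}^{\mathbb N}$. By Milutin's lemma (see [P]), there are linear contractions $C(K)\to C(\Delta)\to C(K)$ whose composition is the identity. Taking injective tensor products with $Y$ reduces the problem to $X=C(\Delta,Y)$.

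### Auxiliary positive measures

Let $\mathcal D_n$ be the partition of $\Delta$ into cylinders of length $n$. Write $Q_0,Q_1$ for the two children of a cylinder $Q$. Fix finite-dimensional subspaces $E_1\subset E_2\subset\cdots$ with dense union in $Y$.

For $z\in X^*$ and $Q\in\mathcal D_n$, $n\ge1$, define $z(Q)\in Y^*$ by $z(Q)(y)=z(1_Qy)$, and put
$$a_z(Q)=\|z(Q)|_{E_n}\|,\qquad p_n(z)=\sum_{Q\in\mathcal D_n}a_z(Q).$$
Then $p_n(z)$ is the norm of $z$ on the space $F_n$ of $E_n$-valued $\mathcal D_n$-measurable functions. Hence the $p_n$ are weak\* continuous and increase to the norm.

Let $|z|(Q)$ be the norm of $z$ on the functions supported in $Q$. This set function is additive, with total mass $\|z\|$.

Put $s_z(Q)=a_z(Q_0)+a_z(Q_1)$, so that $s_z(Q)\ge a_z(Q)$. Let $g_z(Q)=a_z(Q)/s_z(Q)\in[0,1]$, with $0/0=1$. For cylinders $R\subset Q$ define
$$m_Q^z(R)=a_z(R)\prod_{R\subsetneq P\subset Q}g_z(P),$$
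where the product runs over cylinders $P$. Since $g_zs_z=a_z$, this is additive in $R$. It therefore defines a positive measure on $Q$, and
$$\|m_Q^z\|=a_z(Q),\qquad m_Q^z=g_z(Q)\,(m_{Q_0}^z+m_{Q_1}^z).\tag{7}$$

Each function $z\mapsto m_Q^z(R)$ is weak\* continuous. This follows from (7) by induction on the depth of $R$ below $Q$; at points where $s_z(Q)=0$, use the bound $m_Q^w(R)\le s_w(Q)$. Consequently $z\mapsto m_Q^z$ is weak\* continuous.

The next lemma shows that errors do not accumulate over the infinitely many levels of the construction.

**Lemma 5.1.** *With $e(Q)=|z-w|(Q)$, we have*
$$\|m_Q^z-m_Q^w\|^2\le2\,e(Q)\,\big(a_z(Q)+a_w(Q)\big).$$

*Proof.* Fix a level $l$. For cylinders $Q$ of length at most $l$, put
$$h(Q)=\sum_{R\in\mathcal D_l,\ R\subset Q}\Big(\sqrt{m_Q^z(R)}-\sqrt{m_Q^w(R)}\Big)^2 .$$
We prove $h(Q)\le e(Q)$ by backward induction on the length of $Q$. At level $l$ we have $h(Q)\le|a_z(Q)-a_w(Q)|\le e(Q)$.

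For the inductive step, write
$$\alpha=\sqrt{g_z(Q)},\quad\beta=\sqrt{g_w(Q)},\quad s=s_z(Q),\quad s'=s_w(Q),\quad e=e(Q).$$
By symmetry assume $\alpha\ge\beta$. We may assume $\alpha>0$, since otherwise $h(Q)=0$. Expanding the squares and using (7),
$$h(Q)=\alpha\beta\,\big(h(Q_0)+h(Q_1)\big)+(\alpha-\beta)(\alpha s-\beta s').\tag{8}$$
Both $|s-s'|$ and $|\alpha^2s-\beta^2s'|=|a_z(Q)-a_w(Q)|$ are at most $e$. Hence
$$(\alpha+\beta)(\alpha s-\beta s')=(\alpha^2s-\beta^2s')+\alpha\beta(s-s')\le(1+\alpha\beta)e .$$
Moreover,
$$(\alpha+\beta)(1-\alpha\beta)-(\alpha-\beta)(1+\alpha\beta)=2\beta(1-\alpha^2)\ge0 .$$
So the last term in (8) is at most $(1-\alpha\beta)e$. The first term is at most $\alpha\beta e$ by the inductive hypothesis. Thus $h(Q)\le e$.

By Cauchy–Schwarz,
$$\Big(\sum_{R\in\mathcal D_l,\ R\subset Q}|m_Q^z(R)-m_Q^w(R)|\Big)^2\le2h(Q)\big(a_z(Q)+a_w(Q)\big).$$
Let $l\to\infty$. ∎

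### The ladder

For unit vectors $u,v\in Y^*$ and $y\in B_Y$ with $u(y)=1$, uniform convexity gives
$$\|u-v\|\le\varepsilon+\kappa_\varepsilon\,(1-v(y)),\tag{9}$$
with $\kappa_\varepsilon=1/\delta_{Y^*}(\varepsilon)$. Indeed, $\|u-v\|>\varepsilon$ implies $1-v(y)\ge2\delta_{Y^*}(\varepsilon)$. In a Hilbert space $\|u-v\|^2=2(1-v(y))$, so we may take $\kappa_\varepsilon=1/(2\varepsilon)$.

Let $Q\in\mathcal D_n$. If $a_z(Q)>0$, let $u_z(Q)\in Y^*$ be the unique norm-one extension of $z(Q)|_{E_n}/a_z(Q)$. Otherwise let $u_z(Q)=0$. Define
$$S_nz=\sum_{Q\in\mathcal D_n}u_z(Q)\otimes m_Q^z,\qquad\text{where }(u\otimes m)(f)=\int u(f(s))\,dm(s).$$
Condition (L1) follows from (7). Condition (L2) holds because $S_nz=z$ on $F_n$.

Whenever $a_z(Q)>0$, choose $y\in B_{E_n}$ with $z(Q)(y)=a_z(Q)$. This $y$ is used in each of the next three verifications.

*Continuity.* Let $w\to z$ weak\*. If $a_z(Q)>0$, then $u_w(Q)(y)\to1$, so $u_w(Q)\to u_z(Q)$ in norm by (9). If $a_z(Q)=0$, the $Q$-term of $S_nw$ has norm $a_w(Q)\to0$. Hence $S_n$ is weak\* continuous.

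*Condition (L3).* Fix $Q$, and write $a=a_z(Q)$, $a'=a_w(Q)$ and $e=|z-w|(Q)$. By symmetry assume $a'\le a$. If $a'>0$, then
$$a'\big(1-u_w(Q)(y)\big)=a'-w(Q)(y)\le a'-a+e\le e .$$
So (9) gives $a'\|u_z(Q)-u_w(Q)\|\le\frac\varepsilon2(a+a')+\kappa_\varepsilon e$. This is trivial if $a'=0$. Lemma 5.1 gives $\|m_Q^z-m_Q^w\|\le\frac\varepsilon2(a+a')+e/\varepsilon$. Therefore
$$\|u_z(Q)\otimes m_Q^z-u_w(Q)\otimes m_Q^w\|\le\varepsilon(a+a')+(\kappa_\varepsilon+1/\varepsilon)\,e .$$
Summing over $Q$ proves (L3) with $C=\kappa_\varepsilon+1/\varepsilon$.

*Condition (L4).* We omit $z$ from the notation. Let $l\ge n\ge1$ and $Q\in\mathcal D_n$, and let $R$ run over the members of $\mathcal D_l$ contained in $Q$. By (7), $\sum_Rm_R-m_Q$ is a positive measure of mass $d_Q=\sum_Ra(R)-a(Q)$. If $a(Q)>0$, then
$$\sum_Ra(R)\big(1-u(R)(y)\big)=\sum_Ra(R)-z(Q)(y)=d_Q .$$
By (9),
$$\Big\|\sum_Ru(R)\otimes m_R-u(Q)\otimes m_Q\Big\|\le\sum_Ra(R)\|u(R)-u(Q)\|+d_Q\le\varepsilon\sum_Ra(R)+(\kappa_\varepsilon+1)d_Q .$$
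If $a(Q)=0$, the left side is at most $d_Q$. Summing over $Q$ proves (L4).

We have a uniform ladder with $C(\varepsilon)=\kappa_\varepsilon+1/\varepsilon$, and Proposition 2.1 applies. In the Hilbert case $C(\varepsilon)=3/(2\varepsilon)$. Taking $\varepsilon=\sqrt d$ in (1) gives $\omega_r(d)\le10\sqrt d$ for $d\le1$. For $d>1$, use $\omega_r\le2$.

### Sharpness

Let $r$ be a simultaneous retraction on the complex space $C(K)^*$. Choose sequences $s_k\ne s_k'$ converging to the same point $s\in K$. For $0<t\le1$ choose $\theta\in(0,\pi/2]$ with $\cos\theta=1-t$, and put
$$\mu_k=\tfrac12\big(e^{i\theta}\delta_{s_k}+e^{-i\theta}\delta_{s_k'}\big),\qquad\lambda_k=r(\mu_k+t\delta_s).$$
Since $\mu_k+t\delta_s\to\delta_s$ weak\*, we have $\lambda_k(K)\to1$. By Minkowski's inequality,
$$\|\operatorname{Re}\lambda_k\|^2+\|\operatorname{Im}\lambda_k\|^2\le\|\lambda_k\|^2\le1,$$
so $\|\operatorname{Im}\lambda_k\|\to0$. On the other hand, $r(\mu_k)=\mu_k$ and $\|\operatorname{Im}\mu_k\|=\sin\theta$. Thus
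$$\omega_r(t)\ge\limsup_k\|\lambda_k-\mu_k\|\ge\sin\theta=\sqrt{2t-t^2}\ge\sqrt t .\qquad∎$$

## 6. Proof of Theorem D

Scalars are now complex. The scheme of localizing and iterating goes back to Johnson and Wolfe [JW]. The following lemma is a noncommutative replacement for the phase correction of measures in [GMR] and [DR].

**Lemma 6.1.** *Let $X$ be as in Theorem D, let $x\in X$ have norm one, and let $0<\gamma\le1/8$. There is a norm-one $x'\in X$ with $\|x'-x\|\le2\gamma$ and the following property. For every $u\in B_X$ there is a linear contraction $M:X\to X$ with $Mx'=u$, such that*
$$\|z\circ M-z\|\le8\gamma$$
*for every functional $z$ on $X$ with $\|z\|\le1$, $\operatorname{Re}z(x)\ge1-\gamma^3$ and $\operatorname{Re}z(u)\ge1-\gamma^3$.*

*Proof.* The space $X\subset B(H)$ is a right module over the C\*-algebra generated by $1$ and the products $a_1^*a_2$ with $a_1,a_2\in X$.

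Let $k(t)=1/\max(t,1-2\gamma)$. Let $\beta:[0,1]\to[0,1]$ be continuous, equal to $0$ on $[0,1-2\gamma]$ and to $1$ on $[1-\gamma,1]$. With $|x|=(x^*x)^{1/2}$, put
$$x'=x\,k(|x|),\qquad b=\beta(|x|),\qquad c=(1-b^2)^{1/2}.$$
Functional calculus gives $\|x'\|=1$, $\|x'-x\|\le2\gamma$, and
$$b\,x'^*x'\,b=b^2,\qquad(1-b)^2\le c^2\le\gamma^{-1}(1-x^*x).\tag{10}$$

Choose a norm-one functional $\psi$ on $X$ with $\psi(x')=1$, and define
$$Ma=u\,\big(b\,x'^*a\,b+\psi(a)\,c^2\big)\in X .$$
By (10), $Mx'=u$. The expression in brackets equals
$$\begin{pmatrix}b&c\end{pmatrix}\begin{pmatrix}x'^*a&0\\0&\psi(a)1\end{pmatrix}\begin{pmatrix}b\\c\end{pmatrix}.$$
Since $b^2+c^2=1$, it follows that $\|M\|\le1$.

Let $z$ be as in the statement, and extend it to $B(H)$ with the same norm. By polar decomposition and the GNS construction, $z(a)=\langle\pi(a)\xi,\zeta\rangle$ for a unital \*-representation $\pi$ and vectors $\xi,\zeta$ of norm at most one. We omit $\pi$.

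The assumptions on $z$ give
$$\|x\xi-\zeta\|,\ \|u^*\zeta-\xi\|\le\sqrt{2\gamma^3}\le\gamma/2 .$$
Also $\|x\xi\|\ge1-\gamma^3$, so (10) gives
$$\|\xi-b\xi\|^2\le\|c\xi\|^2\le\gamma^{-1}\big(1-(1-\gamma^3)^2\big)\le2\gamma^2 .$$
Consequently,
$$\|x'bu^*\zeta-\zeta\|\le\|u^*\zeta-\xi\|+\|b\xi-\xi\|+\|x'-x\|+\|x\xi-\zeta\|\le(3+\sqrt2)\gamma .$$
Finally,
$$z(Ma)=\langle ab\xi,\,x'bu^*\zeta\rangle+\psi(a)\langle uc^2\xi,\zeta\rangle .$$
For $\|a\|\le1$ this yields
$$|z(Ma)-z(a)|\le\|b\xi-\xi\|+\|x'bu^*\zeta-\zeta\|+\|c\xi\|\le(3+3\sqrt2)\gamma\le8\gamma .\qquad∎$$

The algebra $\mathcal U=Y+\mathbb C1$, with the supremum norm, is a uniform algebra, and $\mathcal UY\subset Y$. Let $\Sigma$ be its Shilov boundary. We regard $\mathcal U$ and $Y$ isometrically as subalgebras of $C(\Sigma)$. The next lemma is a form of the Urysohn lemma of Cascales, Guirao and Kadets [CGK].

**Lemma 6.2.** *For every nonempty open $V\subset\Sigma$ and every $\theta>0$, there are $f\in\mathcal U$ and $s_0\in V$ such that $f(s_0)=1$, $|f|\le\theta$ off $V$, and $|f|+|1-f|\le1+\theta$ on $\Sigma$.*

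*Proof.* If $V=\Sigma$, take $f=1$. Otherwise the closed set $\Sigma\setminus V$ is not a boundary. So there are $g\in\mathcal U$ and $s_0\in V$ with $g(s_0)=1=\|g\|>\sup_{\Sigma\setminus V}|g|$.

Take a solid ellipse with major axis $[-\theta/4,1]$, so thin that $|w|+|1-w|\le1+\theta$ on it. By the theorems of Riemann and Carathéodory, there is a homeomorphism $\Phi$ of the closed disc onto this ellipse, holomorphic inside, with $\Phi(0)=0$ and $\Phi(1)=1$. Since $\Phi$ is a uniform limit of polynomials, $f=\Phi\circ g^n$ belongs to $\mathcal U$. It has the required properties for large $n$. ∎

**Lemma 6.3.** *Let $0<\gamma\le1/8$ and $\sigma>0$. Suppose $T:X\to Y$ satisfies $\|T\|\le1$ and $\|Tx\|>1-\gamma^3$, where $\|x\|=1$. Then there are $T':X\to Y$ and $x'\in X$ with*
$$\|T'\|\le1=\|x'\|,\qquad\|T'x'\|>1-\sigma,\qquad\|T'-T\|\le9\gamma,\qquad\|x'-x\|\le2\gamma .$$

*Proof.* For $s\in\Sigma$, let $T_s$ be the functional $a\mapsto(Ta)(s)$. We use the same notation for other operators into $Y$. After multiplying $T$ by a unimodular scalar, we may assume that the open set
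$$U=\{s\in\Sigma:\operatorname{Re}T_s(x)>1-\gamma^3\}$$
is nonempty. Let $\rho=\sup_{s\in U}\|T_s\|$, so that $1-\gamma^3<\rho\le1$.

Let $0<\theta<\gamma^3$. By the definition of $\rho$, there is $u\in B_X$ for which the open set
$$V=\{s\in U:\operatorname{Re}T_s(u)>\rho(1-\theta)\}$$
is nonempty. Take $x'$ and $M$ from Lemma 6.1, and put $R=\rho^{-1}TM$. Then $\|R\|\le2$.

For $s\in V$, the functional $z=T_s/\rho$ satisfies the hypotheses of Lemma 6.1, and $R_s=z\circ M$. Hence
$$\|R_s\|\le1,\qquad\|R_s-T_s\|\le8\gamma+\gamma^3,\qquad\operatorname{Re}R_s(x')=\operatorname{Re}z(u)>1-\theta\qquad(s\in V).$$

Take $f$ and $s_0$ from Lemma 6.2, and define $W:X\to Y$ by
$$Wa=(1-f)\,Ta+f\,Ra .$$
For $s\in V$ we have $\|W_s\|\le1+\theta$ and $\|W_s-T_s\|\le(1+\theta)(8\gamma+\gamma^3)$. For $s\notin V$ we have $\|W_s-T_s\|\le3\theta$, and so $\|W_s\|\le1+3\theta$. Also $\|Wx'\|\ge|R_{s_0}(x')|>1-\theta$.

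Thus $T'=W/(1+3\theta)$ is a contraction with
$$\|T'x'\|>\frac{1-\theta}{1+3\theta},\qquad\|T'-T\|\le(1+\theta)(8\gamma+\gamma^3)+3\theta .$$
Take $\theta$ small enough. ∎

*Proof of Theorem D.* Let $\|T_0\|=\|x_0\|=1$ and $\|T_0x_0\|>1-(\varepsilon/20)^3$. Put $\gamma_n=2^{-n}\varepsilon/20$ for $n\ge0$.

Apply Lemma 6.3 repeatedly, with $\gamma=\gamma_n$ and $\sigma=\gamma_{n+1}^3$. We obtain contractions $T_n$ and unit vectors $x_n$ with
$$\|T_nx_n\|>1-\gamma_n^3,\qquad\|T_{n+1}-T_n\|\le9\gamma_n,\qquad\|x_{n+1}-x_n\|\le2\gamma_n .$$
Since $\sum_n\gamma_n=\varepsilon/10$, both sequences converge in norm. Their limits satisfy $\|\tilde T\|=\|\tilde x\|=\|\tilde T\tilde x\|=1$, $\|\tilde T-T_0\|\le9\varepsilon/10$ and $\|\tilde x-x_0\|\le\varepsilon/5$. ∎

**Remarks.** Each $T_n$ is a finite sum of operators of the form $AT_0B$. So if $T_0$ belongs to a closed operator ideal, such as the compact or the weakly compact operators, then so does $\tilde T$.

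The proof of Theorem D does not produce a retraction. Whether the dual of every separable C\*-algebra has a simultaneous retraction is not decided here; Theorem C settles the commutative case.
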